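\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}

\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short construction of the multi-species $q$-Boson system]
{A short algebraic construction of \\ the multi-species $q$-Boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takeyama's theorem that the multi-species $q$-Boson system
arises from a deformed affine Hecke algebra.
Both the intertwining relation for the discrete Hamiltonian and the invariance of the
bosonic subspace follow from one lemma, proved by conjugating a sum
with the half twist of a cluster.
\end{abstract}

\maketitle


\section{Introduction}

The purpose of this article is to simplify the algebraic construction of
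the multi-species $q$-Boson system given by Takeyama \cite{T2}.

The system consists of $k$ particles on $\mathbb{Z}$, each carrying one of the colors $1, \ldots , N$.
If a site holds $n_{c}$ particles of color $c$ for each $c$,
then a particle of color $c$ jumps from it to the neighboring site on the left at rate
\begin{align}
\frac{1-q^{n_{c}}}{1-q}\,q^{n_{c+1}+\cdots +n_{N}}.
\label{eq:rate}
\end{align}
For $N=1$ this is the model of Sasamoto and Wadati \cite{SW}.

The construction in \cite{T2} builds on work of Gutkin \cite{G},
Emsiz, Opdam and Stokman \cite{EOS}, van Diejen and Emsiz \cite{DE},
and on the one-species case \cite{T1}.
It starts from a deformation $\mathcal{A}_{k}$ of the affine Hecke algebra and
a module $M$ over the finite Hecke algebra $\mathcal{H}_{k}$.
These data give a propagation operator $G$ and a discrete Hamiltonian $H$
acting on $M$-valued functions on $\mathbb{Z}^{k}$, and the result has three parts.
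First, $HG=G\sum_{i}t_{i}$, where the $t_{i}$ are the shift operators.
Second, $H$ preserves a subspace $F_{0}$ of functions with a twisted symmetry.
Third, for Jimbo's module $M=(\mathbb{C}^{N})^{\otimes k}$ and a special value of
the deformation parameter, the restriction of $H-k$ to $F_{0}$ generates
the process with rates \eqref{eq:rate}.
These are Theorems 3.3, 3.5 and 4.4 of \cite{T2}.
The same process was later obtained from a stochastic $R$ matrix \cite{KMMO}
and from an $L$-operator \cite{T3}.
Those derivations do not address the first two statements, which concern an arbitrary module $M$.

We prove all three statements in their original generality.
In \cite{T2} the first two rest on separate expansions in the Hecke algebra,
and on an analysis of the shortest permutations that sort neighboring lattice points,
part of which is taken from \cite{T1}.
Here both come from Lemma \ref{lem:key}, which says that
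the terms of $H$ belonging to one cluster are obtained by conjugating
a sum that commutes with the generators of that cluster.
Applied to the bimodule $\mathcal{A}_{k}/\mathcal{H}_{k}$, the lemma gives the intertwining relation.
Applied to $M$, it gives the invariance of $F_{0}$ together with the formula for $H$ on $F_{0}$,
from which the rates can be read off.
Shortest permutations need not be compared, because our formulas hold for every sorting permutation.
Apart from basic facts on $\mathfrak{S}_{k}$ and $\mathcal{H}_{k}$, we quote only
Bernstein's basis theorem and the existence of Jimbo's module.
The explicit Bethe wave functions of \cite{T2} play no role in the construction, and we do not revisit them.

The ingredients have known origins.
Conjugation by the half twist $T_{w_{0}}$ is the standard way to describe
the involutions of an affine Hecke algebra on Bernstein's generators
(see \cite[Section 2.2]{DE}).
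In the undeformed case, Lemma \ref{lem:cluster} below is a form of the
invariance of the center under the Kazhdan--Lusztig involution \cite{L1, HKP}.
For scalar functions, the duality between integral-reflection operators and an induced module,
and the freedom in the choice of the sorting permutation, appear in \cite[Sections 4 and 5]{DE}.
Our contribution is to recognize the conjugated sum in $H$ and to use it for both statements.

Section \ref{sec:hecke} contains the key lemma and the representation of $\mathcal{A}_{k}$.
Section \ref{sec:Hamiltonian} proves the two statements about $H$,
and Section \ref{sec:system} computes the transition rates.


\section{The deformed affine Hecke algebra and its representation}\label{sec:hecke}

\subsection{Preliminaries}

Let $k \ge 2$, and let $q\not=0$ and $\alpha$ be complex numbers.
We write the elements of $L:=\bigoplus_{i=1}^{k}\mathbb{Z}v_{i}$ as $x=\sum_{i}x_{i}v_{i}$ and put
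$L_{+}:=\{y \in L \mid y_{1}\ge \cdots \ge y_{k}\}$.
The group $W:=\mathfrak{S}_{k}$, with generators $s_{j}=(j, j+1)$, acts by $wv_{i}=v_{w(i)}$.
The Hecke algebra $\mathcal{H}_{k}$ is generated by $T_{1}, \ldots , T_{k-1}$,
subject to the braid relations and $(T_{j}-1)(T_{j}+q)=0$. Thus
\begin{align}
qT_{j}^{-1}=T_{j}-(1-q).
\label{eq:inverse}
\end{align}
Its standard basis $\{T_{w}\}_{w \in W}$ satisfies $T_{ww'}=T_{w}T_{w'}$ when
the lengths of $w$ and $w'$ add.

For an interval $[l, m]\subset [1, k]$ and $l \le p \le m$, set
\begin{align*}
C_{p}&:=T_{m-1}\cdots T_{p}, \\
J_{p}&:=q^{p-l}\,(T_{p-1}^{-1}\cdots T_{l}^{-1})(T_{l}^{-1}\cdots T_{p-1}^{-1}), \\
D_{p}&:=\sum_{j=p}^{m-1}(T_{p}^{-1}\cdots T_{j-1}^{-1})\,T_{j}^{-1}\,(T_{j-1}\cdots T_{p}).
\end{align*}
The $J_{p}$ are inverse Jucys--Murphy elements.
We have $C_{m}=J_{l}=1$, $D_{m}=0$, and for $l \le p<m$
\begin{align}
C_{p}=C_{p+1}T_{p}, \quad
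J_{p+1}=qT_{p}^{-1}J_{p}T_{p}^{-1}, \quad
D_{p}=T_{p}^{-1}D_{p+1}T_{p}+T_{p}^{-1}.
\label{eq:rec}
\end{align}

A \textit{cluster} of $y \in L_{+}$ is a maximal interval $[l, m]$ with $y_{l}=\cdots =y_{m}$.
Once $y$ is given, $C_{p}, J_{p}$ and $D_{p}$ refer to the cluster containing $p$.
They lie in the subalgebra $\mathcal{H}_{y}$ generated by the $T_{j}$ with $y_{j}=y_{j+1}$.

We say that $w$ \textit{sorts} $x \in L$ if $wx \in L_{+}$.
Let $w_{x}$ be the shortest such element and put $y=w_{x}x$.
The permutations that sort $x$ are the $uw_{x}$ with $uy=y$.
Since $w_{x}$ is a minimal coset representative \cite[Section 1.10]{H},
\begin{align}
T_{uw_{x}}=T_{u}T_{w_{x}}, \qquad T_{u} \in \mathcal{H}_{y} \qquad (uy=y).
\label{eq:coset}
\end{align}
Minimality also gives $w_{x}^{-1}(j)<w_{x}^{-1}(j+1)$ whenever $y_{j}=y_{j+1}$.
Hence, if $p=w_{x}(i)$ lies in the cluster $[l, m]$ of $y$, then
\begin{align*}
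d_{i}^{-}(x)&:=\#\{j<i \mid x_{j}=x_{i}\}=p-l, \\
d_{i}^{+}(x)&:=\#\{j>i \mid x_{j}=x_{i}\}=m-p.
\end{align*}
In the same notation, the permutation $w=s_{m-1}\cdots s_{p}w_{x}$ satisfies
\begin{align}
w(x-v_{i})=y-v_{m} \in L_{+}, \qquad T_{w}=C_{p}T_{w_{x}}.
\label{eq:neighbor}
\end{align}

\subsection{Conjugation by the half twist}

\begin{lem}\label{lem:key}
Let $B$ be an $\mathcal{H}_{k}$-bimodule.
Suppose that $b_{l}, \ldots , b_{m} \in B$ satisfy
\begin{align*}
b_{j}=qT_{j}^{-1}b_{j+1}T_{j}^{-1}, \qquad
T_{j}b_{p}=b_{p}T_{j} \quad (p\not=j, j+1)
\end{align*}
for $l \le j<m$.
Then $S:=b_{l}+\cdots +b_{m}$ commutes with $T_{l}, \ldots , T_{m-1}$, and
\begin{align*}
\sum_{p=l}^{m}J_{p}C_{p}^{-1}b_{m}C_{p}=S.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eq:inverse}, both $T_{j}(b_{j}+b_{j+1})$ and $(b_{j}+b_{j+1})T_{j}$ are equal to
$T_{j}b_{j+1}+b_{j+1}T_{j}-(1-q)b_{j+1}$.
This proves the first assertion.

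Let $w_{0}$ be the reversal $p \mapsto p^{*}:=l+m-p$ of $[l, m]$,
let $w_{0}'$ be the reversal of $[l, m-1]$, and put $\Delta:=T_{w_{0}}$.
The lengths add in each of the factorizations
$w_{0}=w_{0}'\cdot s_{m-1}\cdots s_{l}$ and
$w_{0}=(w_{0}s_{p})\cdot s_{p}=s_{p^{*}-1}\cdot (w_{0}s_{p})$. Therefore
\begin{align*}
\Delta=T_{w_{0}'}C_{l}, \qquad T_{p^{*}-1}\Delta=\Delta T_{p} \quad (l \le p<m).
\end{align*}
We claim that
\begin{align*}
J_{p}C_{p}^{-1}b_{m}C_{p}=\Delta^{-1}b_{p^{*}}\Delta \qquad (l \le p \le m).
\end{align*}
This holds for $p=l$ because $b_{m}$ commutes with $T_{w_{0}'}$.
When $p$ is replaced by $p+1$, each side is transformed by $b \mapsto qT_{p}^{-1}bT_{p}^{-1}$.
On the left this follows from \eqref{eq:rec}, and on the right from
$b_{p^{*}-1}=qT_{p^{*}-1}^{-1}b_{p^{*}}T_{p^{*}-1}^{-1}$.
So the claim holds, and summing it over $p$ gives $\Delta^{-1}S\Delta=S$.
\end{proof}

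\subsection{The algebra and its representation}

\begin{defn}[\cite{T1, T2}]
The algebra $\mathcal{A}_{k}$ is obtained by adjoining to $\mathcal{H}_{k}$
commuting invertible elements $X_{1}, \ldots , X_{k}$ such that
$X_{i}T_{j}=T_{j}X_{i}$ for $i\not=j, j+1$ and
\begin{align}
X_{j+1}T_{j}-T_{j}X_{j}=T_{j}X_{j+1}-X_{j}T_{j}=(1-q)X_{j+1}+\alpha.
\label{eq:defining}
\end{align}
\end{defn}

Put $X^{x}:=\prod_{i}X_{i}^{x_{i}}$.
For every Laurent polynomial $P$ in $X_{1}, \ldots , X_{k}$ we have
\begin{align}
PT_{j}=T_{j}\,(s_{j}P)+\bigl((1-q)X_{j+1}+\alpha\bigr)\frac{P-s_{j}P}{X_{j+1}-X_{j}},
\label{eq:cross}
\end{align}
since the formula holds for $P=X_{i}$ and is preserved by linear combinations, products and inverses.
In particular, $\sum_{i}X_{i}$ is central, and $X^{-y}$ commutes with $\mathcal{H}_{y}$ for $y \in L_{+}$.

Let $\mathcal{A}^{0}$ be the algebra defined by the same relations over the field $\mathbb{C}(q)$,
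with $\alpha=0$. It is the affine Hecke algebra of $GL_{k}$.
Bernstein's theorem \cite[Section 3]{L2} states that
the elements $T_{w}X^{x} \, (w \in W, x \in L)$ form a basis of $\mathcal{A}^{0}$.

\begin{prop}\label{prop:basis}
The elements $T_{w}X^{x} \, (w \in W, x \in L)$ form a basis of $\mathcal{A}_{k}$.
\end{prop}

\begin{proof}
We may work over $\mathbb{C}[q^{\pm 1}]$ and specialize $q$ afterwards.
The elements span by \eqref{eq:cross}.
Put $\beta=\alpha/(1-q)$.
The element $z=\prod_{i}(X_{i}-\beta)$ of $\mathcal{A}^{0}$ is central, and
$T_{j} \mapsto T_{j}$, $X_{i} \mapsto X_{i}-\beta$ defines a homomorphism
$\mathcal{A}_{k} \to \mathcal{A}^{0}[z^{-1}]$.
The images of the $T_{w}X^{x}$ are linearly independent by Bernstein's theorem.
\end{proof}

Let $M$ be a left $\mathcal{H}_{k}$-module and $F(L, M)$ the space of all functions $L \to M$.
By Proposition \ref{prop:basis}, the rule
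\begin{align*}
\langle hX^{-x}, f \rangle:=h\,f(x) \qquad (h \in \mathcal{H}_{k}, \, x \in L)
\end{align*}
identifies $F(L, M)$ with $\mathrm{Hom}_{\mathcal{H}_{k}}(\mathcal{A}_{k}, M)$.
Hence $\mathcal{A}_{k}$ acts on $F(L, M)$ by
\begin{align*}
\langle a', \rho(a)f \rangle:=\langle a'a, f \rangle \qquad (a, a' \in \mathcal{A}_{k}).
\end{align*}
The operator $\rho(X_{i})$ is the shift $(t_{i}f)(x)=f(x-v_{i})$, and \eqref{eq:cross} gives
\begin{align*}
(\rho(T_{j})f)(x)=T_{j}f(s_{j}x)+
\Bigl\langle (X^{-x}-X^{-s_{j}x})\,
\frac{\alpha X_{j+1}^{-1}+1-q}{1-X_{j}X_{j+1}^{-1}}, \, f \Bigr\rangle.
\end{align*}
With $e^{x}=X^{-x}$, this is the definition of the operator
$\widehat{T}_{j}s_{j}+\widehat{I}_{j}$ in \cite{T2}.
Thus $\rho$ is the integral-reflection representation used there.


\section{The discrete Hamiltonian}\label{sec:Hamiltonian}

\subsection{The intertwining relation}

For $x \in L$ and $p=w_{x}(i)$, form $J_{p}$ and $D_{p}$ from the clusters of $w_{x}x$ and put
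\begin{align*}
T_{i}^{(-)}(x):=q^{-d_{i}^{-}(x)}\,T_{w_{x}}^{-1}J_{p}T_{w_{x}}, \qquad
T_{i}^{(+)}(x):=T_{w_{x}}^{-1}D_{p}T_{w_{x}}.
\end{align*}
Since $d_{i}^{-}(x)=p-l$ and $d_{i}^{+}(x)=m-p$, these are the elements so denoted in \cite{T2}.

\begin{defn}[\cite{T2}]
The \textit{discrete Hamiltonian} $H$ and the \textit{propagation operator} $G$ act on $F(L, M)$ by
\begin{align*}
(Hf)(x)&:=\sum_{i=1}^{k}q^{d_{i}^{-}(x)}T_{i}^{(-)}(x)
\bigl(f(x-v_{i})-\alpha\,T_{i}^{(+)}(x)f(x)\bigr), \\
(Gf)(x)&:=T_{w_{x}}^{-1}\,(\rho(T_{w_{x}})f)(w_{x}x).
\end{align*}
\end{defn}

Equivalently, with $[l, m]$ running over the clusters of $w_{x}x$ and $i=w_{x}^{-1}(p)$,
\begin{align}
T_{w_{x}}(Hf)(x)=\sum_{[l, m]}\sum_{p=l}^{m}
J_{p}\bigl(T_{w_{x}}f(x-v_{i})-\alpha D_{p}T_{w_{x}}f(x)\bigr).
\label{eq:H}
\end{align}

\begin{thm}\label{thm:intertwine}
For every left $\mathcal{H}_{k}$-module $M$ we have $HG=G\sum_{i=1}^{k}t_{i}$.
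In particular, $G$ maps each eigenspace of $\sum_{i}t_{i}$ into
the eigenspace of $H$ for the same eigenvalue.
\end{thm}

The proof uses the following identity in $\mathcal{A}_{k}$.

\begin{lem}\label{lem:cluster}
For every interval $[l, m]$,
\begin{align*}
\sum_{p=l}^{m}J_{p}\bigl(C_{p}^{-1}X_{m}C_{p}-\alpha D_{p}\bigr)=X_{l}+\cdots +X_{m}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eq:inverse} and \eqref{eq:defining},
$X_{j}=qT_{j}^{-1}X_{j+1}T_{j}^{-1}-\alpha T_{j}^{-1}$.
So Lemma \ref{lem:key} applies to the classes of $X_{l}, \ldots , X_{m}$ in the bimodule
$\mathcal{A}_{k}/\mathcal{H}_{k}$, and shows that the two sides differ by an element of $\mathcal{H}_{k}$.
By Proposition \ref{prop:basis}, it remains to see that the left side has no constant term,
that is, that it lies in $\sum_{j}\mathcal{H}_{k}X_{j}$.

Put $V_{p}:=C_{p}^{-1}X_{m}C_{p}-\alpha D_{p}$.
Then $V_{m}=X_{m}$, and $V_{p}=T_{p}^{-1}V_{p+1}T_{p}-\alpha T_{p}^{-1}$ by \eqref{eq:rec}.
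Since
\begin{align*}
T_{p}^{-1}X_{p+1}T_{p}-\alpha T_{p}^{-1}=X_{p}+(1-q)T_{p}^{-1}X_{p+1}
\end{align*}
and $T_{p}$ commutes with $X_{j}$ for $j>p+1$,
downward induction on $p$ gives $V_{p} \in X_{p}+\sum_{j>p}\mathcal{H}_{k}X_{j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intertwine}]
Let $x \in L$ and $y=w_{x}x$. For every $w$ that sorts $x$,
\begin{align}
T_{w}(Gf)(x)=\langle X^{-wx}T_{w}, f \rangle.
\label{eq:G}
\end{align}
For $w=w_{x}$ this is the definition of $G$.
The general case follows from \eqref{eq:coset}, because $X^{-y}$ commutes with $\mathcal{H}_{y}$.
Applying \eqref{eq:G} to the point $x-v_{i}$ and the permutation in \eqref{eq:neighbor}, we get
\begin{align*}
T_{w_{x}}(Gf)(x-v_{i})=\langle X^{-y}\,C_{p}^{-1}X_{m}C_{p}\,T_{w_{x}}, f \rangle.
\end{align*}
Substitute this and \eqref{eq:G} into \eqref{eq:H}.
By Lemma \ref{lem:cluster} and the centrality of $\sum_{i}X_{i}$,
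\begin{align*}
T_{w_{x}}(HGf)(x)&=
\Bigl\langle X^{-y}\sum_{[l, m]}\sum_{p=l}^{m}
J_{p}\bigl(C_{p}^{-1}X_{m}C_{p}-\alpha D_{p}\bigr)T_{w_{x}}, \, f \Bigr\rangle \\
&=\Bigl\langle X^{-y}T_{w_{x}}\sum_{i=1}^{k}X_{i}, \, f \Bigr\rangle
=T_{w_{x}}\Bigl(G\sum_{i=1}^{k}t_{i}f\Bigr)(x). \qedhere
\end{align*}
\end{proof}

\subsection{The invariant subspace}

\begin{defn}
Let $F_{0}(L, M)$ be the space of $f \in F(L, M)$ such that
\begin{align}
f(s_{j}x)=T_{j}f(x) \quad \text{whenever } x_{j}\le x_{j+1}.
\label{eq:F0}
\end{align}
Let $\mathcal{F}(L_{+}, M)$ be the space of functions $g: L_{+} \to M$ such that
$T_{j}g(y)=g(y)$ whenever $y_{j}=y_{j+1}$.
\end{defn}

Replacing $x$ by $s_{j}x$ in \eqref{eq:F0} gives $f(s_{j}x)=T_{j}^{-1}f(x)$ for $x_{j}\ge x_{j+1}$,
so $F_{0}(L, M)$ is the space defined in \cite{T2}.
We write $[n]_{q}:=1+q+\cdots +q^{n-1}$, with $[0]_{q}=0$.

\begin{thm}\label{thm:invariance}
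For every left $\mathcal{H}_{k}$-module $M$, the operator $H$ preserves $F_{0}(L, M)$.
For $f \in F_{0}(L, M)$ and $y \in L_{+}$,
\begin{align}
(Hf)(y)=\sum_{[l, m]}\sum_{p=l}^{m}
\bigl(q^{m-p}\,C_{p}^{-1}f(y-v_{m})-\alpha\,[m-p]_{q}\,f(y)\bigr),
\label{eq:H+}
\end{align}
where $[l, m]$ runs over the clusters of $y$.
\end{thm}

We first describe $F_{0}(L, M)$ in terms of sorting.

\begin{lem}\label{lem:F0}
For $f \in F(L, M)$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $f \in F_{0}(L, M)$.
\item[(ii)] $T_{w}f(x)=f(wx)$ whenever $w$ sorts $x$.
\item[(iii)] $f|_{L_{+}} \in \mathcal{F}(L_{+}, M)$, and $T_{w_{x}}f(x)=f(w_{x}x)$ for all $x \in L$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by \eqref{eq:coset}.
Suppose that $w$ sorts $x$ and $w(j)>w(j+1)$.
Then $x_{j}\le x_{j+1}$, the permutation $ws_{j}$ sorts $s_{j}x$, and $T_{w}=T_{ws_{j}}T_{j}$.
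So (i) implies (ii) by induction on the length of $w$.
Conversely, every $x$ with $x_{j}\le x_{j+1}$ is sorted by such a $w$,
and (ii) gives $T_{ws_{j}}T_{j}f(x)=f(wx)=T_{ws_{j}}f(s_{j}x)$, which is \eqref{eq:F0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
Let $f \in F_{0}(L, M)$ and $y \in L_{+}$, and denote the right side of \eqref{eq:H+} by $g(y)$.
Fix a cluster $[l, m]$ of $y$. By \eqref{eq:F0},
\begin{align*}
T_{j}f(y-v_{j})&=f(y-v_{j+1}) && (l \le j<m), \\
T_{j}f(y-v_{p})&=f(y-v_{p}) && (y_{j}=y_{j+1}, \ p\not=j, j+1).
\end{align*}
Make $M$ a bimodule by letting each $T_{j}$ act on the right as the identity.
Then Lemma \ref{lem:key} applies to
$b_{p}:=q^{m-p}f(y-v_{p})=q^{m-p}C_{p}^{-1}f(y-v_{m})$. It shows that
\begin{align}
\sum_{p=l}^{m}J_{p}C_{p}^{-1}f(y-v_{m})=\sum_{p=l}^{m}q^{m-p}C_{p}^{-1}f(y-v_{m}),
\label{eq:hop}
\end{align}
and that this vector is fixed by $T_{l}, \ldots , T_{m-1}$.
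The other generators of $\mathcal{H}_{y}$ fix each $b_{p}$.
All the generators of $\mathcal{H}_{y}$ fix $f(y)$, so $g \in \mathcal{F}(L_{+}, M)$, and also
\begin{align}
\sum_{p=l}^{m}J_{p}D_{p}f(y)=\sum_{p=l}^{m}q^{p-l}(m-p)f(y)=\sum_{p=l}^{m}[m-p]_{q}f(y).
\label{eq:potential}
\end{align}

Now let $x$ be any point with $w_{x}x=y$.
By Lemma \ref{lem:F0} (ii) and \eqref{eq:neighbor},
\begin{align*}
T_{w_{x}}f(x)=f(y), \qquad T_{w_{x}}f(x-v_{i})=C_{p}^{-1}f(y-v_{m}).
\end{align*}
Hence \eqref{eq:H}, \eqref{eq:hop} and \eqref{eq:potential} give $T_{w_{x}}(Hf)(x)=g(y)$.
The case $x=y$ is \eqref{eq:H+}, and $Hf$ therefore satisfies condition (iii) of Lemma \ref{lem:F0}.
\end{proof}

By Lemma \ref{lem:F0}, restriction to $L_{+}$ is an isomorphism
$F_{0}(L, M) \to \mathcal{F}(L_{+}, M)$.
Let $H^{+}$ be the operator on $\mathcal{F}(L_{+}, M)$ corresponding to $H$.
It is given by \eqref{eq:H+}.


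\section{Construction of the multi-species $q$-Boson system}\label{sec:system}

\subsection{Setting}

From now on $0<q<1$.
Let $N \ge 1$ and $I:=\{1, \ldots , N\}^{k}$.
For $y \in L_{+}$ and $\mu \in I$, let $\mu[y]$ be the result of arranging $\mu$
in weakly increasing order within each cluster of $y$. The set
\begin{align*}
\mathcal{S}:=\{(y, \nu) \in L_{+}\times I \mid \nu=\nu[y]\}
\end{align*}
is the set of configurations of $k$ colored particles,
the $p$-th of which has position $y_{p}$ and color $\nu_{p}$.
We write $F(\mathcal{S})$ for the space of functions $\mathcal{S} \to \mathbb{C}$.

Let $U$ be a vector space with basis $u_{1}, \ldots , u_{N}$.
By Jimbo \cite{J}, $U^{\otimes k}$ is an $\mathcal{H}_{k}$-module in which
$T_{j}$ acts on the factors $j$ and $j+1$ by
\begin{align*}
u_{c}\otimes u_{c'} \mapsto
\begin{cases}
q^{1/2}u_{c'}\otimes u_{c} & (c>c'), \\
u_{c}\otimes u_{c} & (c=c'), \\
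(1-q)u_{c}\otimes u_{c'}+q^{1/2}u_{c'}\otimes u_{c} & (c<c').
\end{cases}
\end{align*}
As in \cite{T2}, we identify a function $\psi: I \to \mathbb{C}$ with the vector
\begin{align*}
\sum_{\mu \in I}q^{\mathrm{inv}(\mu)/2}\,\psi(\mu)\,u_{\mu_{1}}\otimes \cdots \otimes u_{\mu_{k}},
\end{align*}
where $\mathrm{inv}(\mu)$ is the number of pairs $i<j$ with $\mu_{i}>\mu_{j}$.
The action then reads
\begin{align}
(T_{j}\psi)(\mu)=
\begin{cases}
\psi(s_{j}\mu) & (\mu_{j}\ge \mu_{j+1}), \\
(1-q)\psi(\mu)+q\,\psi(s_{j}\mu) & (\mu_{j}<\mu_{j+1}).
\end{cases}
\label{eq:Jimbo}
\end{align}
Thus $T_{j}\psi=\psi$ exactly when $\psi$ is symmetric in $\mu_{j}$ and $\mu_{j+1}$.
Consequently the formula $(\varphi h)(y)(\mu):=h(y, \mu[y])$ defines an isomorphism
$\varphi: F(\mathcal{S}) \to \mathcal{F}(L_{+}, U^{\otimes k})$.

\subsection{The transition rates}

\begin{thm}\label{thm:Markov}
Let $0<q<1$, $\alpha=-(1-q)$ and $M=U^{\otimes k}$. Then
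\begin{align*}
Q:=\varphi^{-1}H^{+}\varphi-k
\end{align*}
is the transition rate matrix of a continuous-time Markov process on $\mathcal{S}$,
namely the process with the jump rates \eqref{eq:rate}.
\end{thm}

\begin{proof}
Apply the first line of \eqref{eq:Jimbo} to the function $T_{j}^{-1}\psi$ at the point $s_{j}\mu$.
It gives $(T_{j}^{-1}\psi)(\mu)=\psi(s_{j}\mu)$ whenever $\mu_{j}\le \mu_{j+1}$.
Let $\eta=(y, \nu) \in \mathcal{S}$, and let $p$ belong to the cluster $[l, m]$ of $y$.
Since $\nu_{p}\le \nu_{p+1}, \ldots , \nu_{m}$, repeated use of this rule yields
\begin{align*}
(C_{p}^{-1}\psi)(\nu)=\psi(s_{m-1}\cdots s_{p}\nu).
\end{align*}
The tuple $s_{m-1}\cdots s_{p}\nu$ is $\nu$ with the entry $\nu_{p}$ moved to place $m$.
So for $\psi=(\varphi h)(y-v_{m})$ the right side is $h(\eta^{p})$,
where $\eta^{p}$ is the configuration obtained from $\eta$ by moving the $p$-th particle one step to the left.
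As $-\alpha[m-p]_{q}=1-q^{m-p}$, formula \eqref{eq:H+} becomes
\begin{align*}
(Qh)(\eta)=\sum_{[l, m]}\sum_{p=l}^{m}q^{m-p}\bigl(h(\eta^{p})-h(\eta)\bigr).
\end{align*}
The rates are positive and their sum is at most $k$, so $Q$ generates a Markov process.
Suppose that the cluster $[l, m]$ contains $n_{c}$ particles of color $c$ for each $c$.
The particles of a given color $c$ all lead to the same configuration $\eta^{p}$,
and for them $m-p$ runs through $n_{c}$ consecutive integers starting at $n_{c+1}+\cdots +n_{N}$.
Their rates therefore add up to \eqref{eq:rate}.
\end{proof}


\begin{thebibliography}{99}

\bibitem{DE}
J. F. van Diejen and E. Emsiz,
Unitary representations of affine Hecke algebras related to Macdonald spherical functions,
\textit{J. Algebra} \textbf{354} (2012), 180--210.

\bibitem{EOS}
E. Emsiz, E. M. Opdam and J. V. Stokman,
Trigonometric Cherednik algebra at critical level and quantum many-body problems,
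\textit{Selecta Math. (N.S.)} \textbf{14} (2009), 571--605.

\bibitem{G}
E. Gutkin,
Integrable systems with delta-potential,
\textit{Duke Math. J.} \textbf{49} (1982), 1--21.

\bibitem{HKP}
T. J. Haines, R. E. Kottwitz and A. Prasad,
Iwahori--Hecke algebras,
\textit{J. Ramanujan Math. Soc.} \textbf{25} (2010), 113--145.

\bibitem{H}
J. E. Humphreys,
\textit{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{J}
M. Jimbo,
A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation,
\textit{Lett. Math. Phys.} \textbf{11} (1986), 247--252.

\bibitem{KMMO}
A. Kuniba, V. V. Mangazeev, S. Maruyama and M. Okado,
Stochastic $R$ matrix for $U_{q}(A_{n}^{(1)})$,
\textit{Nuclear Phys. B} \textbf{913} (2016), 248--277.

\bibitem{L1}
G. Lusztig,
Singularities, character formulas, and a $q$-analog of weight multiplicities,
\textit{Ast\'erisque} \textbf{101--102} (1983), 208--229.

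\bibitem{L2}
G. Lusztig,
Affine Hecke algebras and their graded version,
\textit{J. Amer. Math. Soc.} \textbf{2} (1989), 599--635.

\bibitem{SW}
T. Sasamoto and M. Wadati,
Exact results for one-dimensional totally asymmetric diffusion models,
\textit{J. Phys. A} \textbf{31} (1998), 6057--6071.

\bibitem{T1}
Y. Takeyama,
A deformation of affine Hecke algebra and integrable stochastic particle system,
\textit{J. Phys. A} \textbf{47} (2014), 465203.

\bibitem{T2}
Y. Takeyama,
Algebraic construction of multi-species $q$-Boson system,
arXiv:1507.02033.

\bibitem{T3}
Y. Takeyama,
On the eigenfunctions for the multi-species $q$-Boson system,
\textit{Funkcial. Ekvac.} \textbf{61} (2018), 349--376.

\end{thebibliography}

\end{document}
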